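\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{proposition}{{\bf Proposition}}
\newtheorem{lemma}{{\bf Lemma}}
\newtheorem{theorem}{{\bf Theorem}}
\newtheorem{definition}{{\bf Definition}}

\begin{document}

\title{Novikov's theorem for Riemannian 2-calibrated foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A foliation is $2$--calibrated if some closed $2$--form on the ambient manifold is symplectic along its leaves. Novikov's theorem is known to fail for these foliations. We prove that it holds, in every dimension and codimension, when the foliation is Riemannian: the leaves are $\pi_1$--injective, and the universal cover is a fibre bundle over its space of leaves. As a consequence, from codimension two onwards a $2$--calibration restricts the transverse geometry more than tautness does. This does not happen in codimension one.
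\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\cF$ be a taut foliation of a closed $3$--manifold $M$. Novikov \cite{No65} proved that its leaves are $\pi_1$--injective and that its closed transversals are essential. Both statements can be read in the universal cover of $M$: there the leaves are simply connected, and no leaf meets a small foliation chart in two plaques. Tautness amounts to the existence of a closed $2$--form which is positive on the leaves \cite{Su79}. This led to the following notion, studied in codimension one in \cite{IM04}. We shall need it in arbitrary codimension.

\begin{definition}
A foliation $\cF^{2n}$ of $M^{2n+q}$ is \emph{$2$--calibrated} by $\w\in\Omega^2(M)$ if $\w$ is closed and its restriction to $T\cF$ is non--degenerate.
\end{definition}

\begin{definition}
A foliation is \emph{Riemannian} if its normal bundle has a metric invariant under holonomy. It is \emph{developable} if the leaves of its lift to the universal cover are the fibres of a submersion onto a Hausdorff manifold.
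\end{definition}

All our foliations are smooth and all ambient manifolds are connected. For $q=1$, Mart\'inez Torres, del Pino and Presas deduced from their foliated Lefschetz hyperplane theorem a description of the transverse geometry:

\begin{proposition}\cite[Theorem 2]{MPP}\label{pro:MPP}
A $2$--calibrated foliation of codimension one on a closed manifold has the same holonomy pseudogroup as a taut foliation on a closed $3$--manifold.
\end{proposition}

Meigniez \cite{Me14} found $3$--dimensional models for the pseudogroups of all taut foliations of codimension one. Hence, for $q=1$, a $2$--calibration says nothing about the transverse geometry that tautness does not already say. Nor does it imply Novikov's theorem, as Venugopalan \cite{Ve19} showed with an example in dimension $5$. What is known to survive is a symplectic substitute, the triviality of Lagrangian vanishing cycles \cite{GNT}. In this note we show that the original conclusions hold, in any codimension, once the holonomy is isometric:

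\begin{theorem}\label{thm:main}
Let $\cF$ be a Riemannian $2$--calibrated foliation on a closed manifold $M$. Then $\pi_1(F)\to\pi_1(M)$ is injective for every leaf $F$, and $\cF$ is developable. More precisely, the leaves of the lifted foliation are the fibres of a locally trivial fibration
\[ D\colon \widetilde M\longrightarrow T \]
with simply connected fibres, over a complete simply connected Riemannian manifold $T$ on which $\pi_1(M)$ acts by isometries, making $D$ equivariant.
\end{theorem}

For $q=1$ this is classical, since $\cF$ is then defined by a closed $1$--form, up to a double cover. When $\cF$ is already a fibre bundle, the injectivity is a known consequence of the Arnold conjecture, through the fact that Hamiltonian loops have contractible orbits; see \cite{LMP} and \cite[Section 9.1]{MS}. That observation is the model for our proof. In Theorem \ref{thm:main}, however, the leaves may be non--compact and dense, and there is no base to start from: its existence is the main assertion.

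Neither hypothesis can be dropped. Venugopalan's example, multiplied by a torus foliated by points, is $2$--calibrated and violates the conclusion in any codimension. On the other hand, the product of a Seifert fibration of $\mathbb S^3$ with the circle is a foliation of $\mathbb S^3\times\mathbb S^1$ by tori. It is Riemannian, taut and leafwise symplectic, and its leaves are not $\pi_1$--injective. So the form must be closed on $M$, and not only along the leaves.

The scope of the result should be made clear. It does not settle the main open problem in higher codimension, which is to decide what closed manifolds carry $2$--calibrated foliations, and it says nothing about general holonomy. Its consequences for the transverse geometry are the following.

\begin{theorem}\label{thm:applications}
Let $\cF$ be a $2$--calibrated foliation on a closed manifold $M$.
\begin{enumerate}
\item[(i)] If $\cF$ is Riemannian, its holonomy pseudogroup is equivalent to that of a finitely generated group of isometries of a complete simply connected manifold.
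\item[(ii)] If $\cF$ is Riemannian and $M$ is simply connected, then $\cF$ is a fibre bundle with closed, simply connected fibre and base.
\item[(iii)] If all the leaves are compact, then they are $\pi_1$--injective and $M/\cF$ is a good orbifold.
\end{enumerate}
Moreover, for every $q\geq2$ there is a taut foliation of codimension $q$ on a closed manifold whose holonomy pseudogroup is not equivalent to that of any $2$--calibrated foliation on a closed manifold.
\end{theorem}

\begin{proof}
The holonomy pseudogroup of $\cF$ is equivalent to the one generated by the action of $\pi_1(M)$ on $\widetilde M/\widetilde\cF=T$. This gives (i). Item (ii) is the case $\widetilde M=M$ of Theorem \ref{thm:main}.

In (iii), the closed form $\w^n$ has positive integral over every leaf. By \cite[Theorem 1]{EMS}, applied on the orientation cover if necessary, all the holonomy groups are then finite. Thus $M/\cF$ is an orbifold, and a metric on it makes $\cF$ Riemannian \cite[Chapter 2]{MM03}. Theorem \ref{thm:main} gives the injectivity, and (i) presents this orbifold as a global quotient of the manifold $T$.

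Finally, let the circle act on $\mathbb S^3\times\mathbb T^{q-2}$ with weights $(1,2)$ on the first factor. The orbits are geodesics for an invariant metric in which the generator has unit length, so they form a taut foliation. The leaf space is the product of a teardrop and a torus. This orbifold is not good, because its fundamental group $\Z^{q-2}$ does not contain the isotropy group $\Z_2$. A $2$--calibrated foliation with an equivalent pseudogroup would be Riemannian, and this contradicts (i).
\end{proof}

Some further remarks:
\begin{itemize}
\item Item (ii) applies to any Riemannian foliation with symplectic leaves on a closed simply connected symplectic manifold. Without a calibration, Riemannian foliations on simply connected manifolds can have non--compact leaves and non--trivial holonomy; see \cite{Gh84}.
\item The growth of every leaf is dominated by that of $\pi_1(M)$, as in Plante's theorem in codimension one \cite{Pl75}. Indeed, a leaf of $\widetilde\cF$ meets each small lifted chart in at most one plaque.
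\item If $T$ is compact, the statement of Proposition \ref{pro:MPP} extends to codimension $q$. Map the fundamental group of a closed oriented surface onto the image of $\pi_1(M)$ in $\mathrm{Isom}(T)$. The suspension is a $2$--calibrated foliation by surfaces, on a closed $(q+2)$--manifold, with the same pseudogroup as $\cF$. By Myers' theorem this covers the case of positive transverse Ricci curvature.
\end{itemize}

\section{Ingredients of the proof}

In a symplectic fibration carrying a closed extension of the fibrewise form, parallel transport around a contractible loop is Hamiltonian \cite{GLS}. If the fibre is closed, it therefore has a fixed point. We will show that a failure of Theorem \ref{thm:main} produces a transport of this kind which moves every point by a definite amount.

There are two difficulties. A foliation has no base in which to draw the loop, and a Hamiltonian diffeomorphism of an open manifold need not have fixed points. We deal with the first one by passing to Molino's bundle of transverse frames, where the transport is realized by diffeomorphisms of a closed manifold. This also bounds the Hamiltonians. We then show that bounded Hamiltonians have almost fixed points, which will be enough.

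\subsection{Parallel transport on the bundle of transverse frames}\label{sec:frames}

Let $(M,\cF,\w)$ be as in Theorem \ref{thm:main}. Denote by $H$ the $\w$--orthogonal of $T\cF$, so that $TM=T\cF\oplus H$. Fix a complex structure $J$ on $T\cF$ compatible with $\w$. Let $g$ be the metric that makes this splitting orthogonal, equals $\w(\cdot,J\cdot)$ on $T\cF$, and equals the transverse metric on $H$. The local submersions $U\to T_U$ defining $\cF$ are then Riemannian. The geodesics tangent to $H$, which we call \emph{horizontal}, are the horizontal lifts of the geodesics of the $T_U$.

We recall Molino's construction; see \cite{Mo88} or \cite[Chapter 4]{MM03}. Let $p\colon N\to M$ be the principal $O(q)$--bundle of orthonormal frames $e\colon\R^q\to H_x$. The manifold $N$ is closed. Over $U$ it is the pullback of the frame bundle $O(T_U)$, and the fibres of the maps $p^{-1}(U)\to O(T_U)$ are the plaques of a foliation $\cG$ of $N$. Each leaf of $\cG$ covers a leaf of $\cF$. The solder form and the Levi--Civita connection form of $O(T_U)$ are preserved by isometries, so they pull back to a global $1$--form
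\[ \Theta\colon TN\longrightarrow \R^q\oplus\mathfrak o(q), \]
which is pointwise surjective and has kernel $T\cG$.

The closed form $\Omega=p^*\w$ is symplectic on the leaves of $\cG$. Hence, for each $v\in\R^q\oplus\mathfrak o(q)$, there is a unique vector field $Y_v$ which is $\Omega$--orthogonal to $T\cG$ and satisfies $\Theta(Y_v)=v$. These vector fields have the following properties:
\begin{enumerate}
\item[(a)] Each $Y_v$ is projectable to $O(T_U)$. Thus, for any smooth path $v(t)$, the isotopy generated by $Y_{v(t)}$ sends leaves of $\cG$ to leaves of $\cG$.
\item[(b)] For $v\in\mathfrak o(q)$, $Y_v$ is the infinitesimal generator of the right action of $O(q)$. Indeed, that generator lies in the kernel of $\Omega$.
\item[(c)] For $v\in\R^q$, the curve $t\mapsto p(\exp(tY_v)(e))$ is the horizontal geodesic with initial velocity $e(v)$.
\end{enumerate}

Given a smooth path $c\colon[0,1]\to N$, let $\Phi^c_t$ be the isotopy of $N$ generated by $Y_{\Theta(\dot c(t))}$, and set
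\[ c^\flat(t)=(\Phi^c_t)^{-1}(c(t)). \]
The vector $\dot c-Y_{\Theta(\dot c)}$ is tangent to $\cG$. By (a), the path $c^\flat$ is therefore contained in the leaf through $c(0)$.

Our sign convention for Hamiltonian vector fields is $\iota_{X_K}\w=dK$.

\begin{lemma}\label{lem:ham}
Let $c$ be a smooth null--homotopic loop in $N$, based at $e$, and let $G$ be the leaf of $\cG$ through $e$. There are an isotopy $\varphi_s$ of $N$ from the identity to $\Phi^c_1$ and a smooth function $K\colon[0,1]\times N\to\R$ such that:
\begin{enumerate}
\item each $\varphi_s$ preserves $\cG$ and the leaf $G$, and $\varphi_s|_G$ is the Hamiltonian flow of $K_s|_G$;
\item the path $s\mapsto\varphi_s^{-1}(e)$ is homotopic to $c^\flat$ inside $G$, relative to the endpoints.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth family of loops $c_s$ based at $e$, with $c_0$ constant and $c_1=c$, and put $\varphi_s=\Phi^{c_s}_1$. The square $(s,t)\mapsto c_s^\flat(t)$ lies in $G$. It is constant on the sides $s=0$ and $t=0$, and its other two sides are $c^\flat$ and $s\mapsto\varphi_s^{-1}(e)$. This proves (2). Together with (a), it also shows that $\varphi_s(G)=G$.

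Consider now the map $f(s,t,y)=\Phi^{c_s}_t(y)$ and the function $\kappa=\Omega(\partial_sf,\partial_tf)$. Both are smooth on the compact manifold $[0,1]^2\times N$. On $[0,1]^2\times G$ we can write
\[ f^*\Omega=\Omega_{s,t}+ds\wedge\alpha_{s,t}+\kappa\,ds\wedge dt, \]
where $\Omega_{s,t}$ and $\alpha_{s,t}$ are forms on $G$. There is no term of the type $dt\wedge\beta_{s,t}$, because $df(TG)$ is tangent to $\cG$ and $\partial_tf$ is $\Omega$--orthogonal to $\cG$. The $ds\wedge dt$ component of the equation $df^*\Omega=0$ reads
\[ \partial_t\alpha_{s,t}=d_G\kappa. \]
Since $f(s,0,y)=y$, we have $\alpha_{s,0}=0$, and so $\alpha_{s,1}=d_G\int_0^1\kappa\,dt$.

The vector field $Z_s=(\partial_s\varphi_s)\circ\varphi_s^{-1}$ is tangent to $G$ along $G$, and $\alpha_{s,1}=\varphi_s^*(\iota_{Z_s}\Omega|_G)$. Therefore (1) holds with
\[ K_s=\Big(\int_0^1\kappa(s,t,\cdot)\,dt\Big)\circ\varphi_s^{-1}. \qedhere \]
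\end{proof}

\subsection{Almost fixed points in open manifolds}

We say that a Riemannian manifold has \emph{bounded geometry} if it is complete, its sectional curvature is bounded, and its injectivity radius is positive. The leaves of a foliation of a closed manifold have bounded geometry, and so do their covers.

We need two standard facts about holomorphic curves. Let $(Y,h)$ have bounded geometry and let $\Sigma$ be a symplectic form on $Y$. An almost complex structure $I$ is \emph{$\Lambda$--tame} if
\[ |\Sigma|_h\le\Lambda,\qquad |I|_h\le\Lambda,\qquad \Sigma(w,Iw)\ge\Lambda^{-1}|w|_h^2\quad\text{for all } w\in TY. \]

\begin{proposition}\label{pro:curves}\hfill
\begin{enumerate}
\item \cite[Section 4]{Si94} If $I$ is $\Lambda$--tame, the diameter of a connected closed $I$--holomorphic curve, possibly nodal, is bounded in terms of $h$, $\Lambda$ and its symplectic area only.
\item \cite{Lu06} Let $I_\mu$, $\mu\in[0,1]$, be a smooth path of $\Lambda$--tame structures which is constant outside a compact set. Fix $A\in H_2(Y;\Z)$ and $y\in Y$. Suppose that exactly one stable $I_0$--holomorphic curve of genus zero in the class $A$ passes through $y$, and that it is an embedded sphere, cut out transversely by this point constraint. Then some stable $I_1$--holomorphic curve of genus zero in the class $A$ passes through $y$.
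\end{enumerate}
\end{proposition}

The first item is the monotonicity lemma. The second one is the deformation invariance of the one--point Gromov--Witten invariant, which under the hypothesis equals $1$. By (1) the moduli spaces involved are compact, so the non--compactness of $Y$ plays no role. In the semipositive case no virtual technique is needed \cite{MS}.

The next proof uses Gromov's graph construction \cite{Gr85} and the stretching argument that gives periodic orbits on closed manifolds; see \cite{HV92} and \cite[Section 9.1]{MS}. We only have to check that the estimates are uniform.

\begin{proposition}\label{pro:fixed}
Let $(X,\w)$ be a symplectic manifold with a compatible almost complex structure $J$ such that the metric $\w(\cdot,J\cdot)$ has bounded geometry. Let $K\colon[0,1]\times X\to\R$ be smooth, with Hamiltonian flow $\psi_t$. Assume that $|K_t|$, $|dK_t|$ and $|d\psi_t^{-1}|$ are uniformly bounded. Then
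\[ \inf_{y\in X}d(y,\psi_1(y))=0. \]
\end{proposition}

\begin{proof}
After reparametrizing time, we may assume that $K_t$ vanishes for $t$ near $0$ and $1$, so that $t\in\R/\Z$. Let $C$ be a common bound for the three quantities in the statement. Fix a point $y_0\in X$ and a number $R>0$.

Regard $\mathbb S^2$ as the cylinder $\R\times\R/\Z$ with two points added. Give it the complex structure $j\partial_s=\partial_t$, an area form $\sigma$ of total area $1$, and the associated metric. Let $\beta\colon\R\to[0,1]$ be a compactly supported function equal to $1$ on $[-R,R]$ and with $\int|\beta'|=2$. Let $\chi\colon X\to[0,1]$ be a compactly supported function with $|d\chi|\le1$, equal to $1$ on the ball $B(y_0,\rho)$. The radius $\rho$ will be chosen below.

On $Y=\mathbb S^2\times X$ consider, for $\mu\in[0,1]$, the almost complex structures
\[ I_\mu(\xi,w)=\big(j\xi,\;Jw+\mu P(\xi)\big), \]
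where
\[ P(\partial_s)=\beta(s)X_{\chi K_t},\qquad P(\partial_t)=-\beta(s)JX_{\chi K_t}. \]
They agree outside a compact set, and the projection to $\mathbb S^2$ is holomorphic for all of them. Since $|d(\chi K_t)|\le2C$, we have $|P|\le C_R$ for a constant $C_R$ that does not depend on $\chi$. For $\Sigma=b\,\sigma+\w$ with $b=(C_R^2+1)/2$, we get
\[ \Sigma\big((\xi,w),I_\mu(\xi,w)\big)\ge b|\xi|^2+|w|^2-C_R|\xi||w|\ge\tfrac12\big(|\xi|^2+|w|^2\big). \]
Thus the $I_\mu$ are $\Lambda$--tame for the product metric, with $\Lambda$ independent of $\chi$. The class $A=[\mathbb S^2\times\{y_0\}]$ has area $b$. By Proposition \ref{pro:curves}(1), we can choose $\rho$ so large that every stable $I_\mu$--curve in the class $A$ meeting $\mathbb S^2\times\{y_0\}$ projects into $B(y_0,\rho)$.

The structure $I_0$ is the product one. A stable $I_0$--curve in the class $A$ projects to a $J$--curve of area zero in $X$, so it is a sphere $\mathbb S^2\times\{y\}$. These spheres are regular, and exactly one of them passes through each point, transversely. By Proposition \ref{pro:curves}(2), there is a stable $I_1$--curve in the class $A$ meeting $\mathbb S^2\times\{y_0\}$.

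Exactly one component of this curve has positive degree over $\mathbb S^2$, and it is the graph of a map $u\colon\mathbb S^2\to X$. The other components lie in fibres and have non--negative $\w$--area. Since $\w$ vanishes on $A$, it follows that $\int u^*\w\le0$. Moreover $\chi=1$ near the image of $u$, so on the cylinder
\[ J\partial_su=\partial_tu-\beta(s)X_{K_t}(u). \]
This gives $|\partial_su|^2=\w(\partial_su,\partial_tu)+\beta\,dK_t(\partial_su)$. Integrating by parts,
\[ \int|\partial_su|^2\,ds\,dt=\int u^*\w-\int\beta'(s)K_t(u)\,ds\,dt\le2C. \]
Hence there is $s_0\in[-R,R]$ such that the loop $x(t)=u(s_0,t)$ satisfies
\[ \int_0^1|\dot x-X_{K_t}(x)|^2\,dt\le C/R. \]
The path $t\mapsto\psi_t^{-1}(x(t))$ has velocity $d\psi_t^{-1}(\dot x-X_{K_t})$, so its length is at most $C\sqrt{C/R}$. It joins $x(0)$ to $y=\psi_1^{-1}(x(0))$. Therefore $d(y,\psi_1(y))\le C\sqrt{C/R}$, and $R$ was arbitrary.
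\end{proof}

\section{Proof of Theorem \ref{thm:main}.}

We keep the notation of Subsection \ref{sec:frames}, and we let $\varepsilon>0$ be the injectivity radius of $(M,g)$. The two halves of the theorem come from a single statement.

\begin{lemma}\label{lem:key}
Let $\tau$ be a path from $x$ to $x'$ inside a leaf $F$, and let $\gamma$ be a horizontal geodesic from $x'$ to $x$ of length $\ell<\varepsilon$. Suppose that the loop $\tau*\gamma$ is null--homotopic in $M$. Then $\ell=0$ and $\tau$ is null--homotopic in $F$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ is smooth and that both paths are parametrized by $[0,1]$. Choose a frame $e$ over $x$ and let $G$ be the leaf of $\cG$ through it. Lift $\tau$ to a path $\hat\tau$ in $G$, going from $e$ to a frame $e'$. Let $v\in\R^q$ be such that $e'(v)=\dot\gamma(0)$; note that $|v|=\ell$. By (c), the path $\hat\gamma(t)=\exp(tY_v)(e')$ lifts $\gamma$.

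By the homotopy lifting property of $p$, the path $\hat\tau*\hat\gamma$ is homotopic, relative to its endpoints, to a path in the fibre $p^{-1}(x)$. Hence there is a smooth path $k(t)$ in $O(q)$, starting at the identity, such that the concatenation $c$ of
\[ \hat\tau,\qquad\hat\gamma,\qquad t\mapsto\hat\gamma(1)\cdot k(t) \]
is a null--homotopic loop at $e$. We make $c$ smooth by slowing it down at the junctions.

The isotopy $\Phi^c_t$ is stationary while $c$ runs along $\hat\tau$. From then on $c(t)=\Phi^c_t(e')$. So $c^\flat$ is $\hat\tau$ followed by a constant path, and by (b),
\begin{equation}\label{eq:transport}
\Phi^c_1(z)=\exp(Y_v)(z)\cdot k(1)\qquad\text{for all } z\in N.
\end{equation}

Let $\varphi_s$ and $K$ be given by Lemma \ref{lem:ham}. Let $\widetilde G$ be the universal cover of $G$, with the symplectic form, almost complex structure and metric pulled back from $F$. Denote by $\psi_s$ the lift of $\varphi_s|_G$ starting at the identity. It is the Hamiltonian flow of the pullback of $K$. Since $K$ and $\varphi_s$ are smooth on the closed manifold $N$, the bounds required in Proposition \ref{pro:fixed} hold. We obtain points $y_i\in\widetilde G$ with
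\begin{equation}\label{eq:almost}
d(y_i,\psi_1(y_i))\longrightarrow0.
\end{equation}

A subsequence of their images in $N$ converges to a point $z$, which is fixed by $\varphi_1=\Phi^c_1$. By \eqref{eq:transport} and (c), the geodesic $t\mapsto p(\exp(tY_v)(z))$ returns to its starting point at time $1$. Its length $\ell$ is smaller than the injectivity radius, so $\ell=0$ and $v=0$. Now \eqref{eq:transport} says that $z\cdot k(1)=z$. The action is free, so $k(1)$ is the identity and $\varphi_1=\id$.

It follows that $\psi_1$ is a deck transformation of $\widetilde G\to G$. A non--trivial deck transformation moves every point by at least twice the injectivity radius of $G$, which is positive. Thus \eqref{eq:almost} forces $\psi_1=\id$. In other words, the path $s\mapsto\varphi_s^{-1}(e)$ lifts to a loop in $\widetilde G$. By Lemma \ref{lem:ham}(2), $\hat\tau$ is then a null--homotopic loop in $G$, and its projection $\tau$ is null--homotopic in $F$.
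\end{proof}

It remains to translate the lemma to the universal cover.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\ell=0$ of Lemma \ref{lem:key} says that the leaves of $\cF$ are $\pi_1$--injective. Equivalently, the leaves of $\widetilde\cF$ are simply connected. The general case says that no non--constant horizontal geodesic of $\widetilde M$ of length less than $\varepsilon$ has both ends on the same leaf.

Let $T$ be the leaf space of $\widetilde\cF$ and let $D\colon\widetilde M\to T$ be the quotient map, which is open. Given a point of $\widetilde M$, take a Riemannian submersion $\pi\colon U\to T_U$ with connected fibres defining $\widetilde\cF$ around it. Choose a smaller neighborhood $U'$ with the following property: for all $y,y'\in U'$, there is a geodesic from $\pi(y)$ to $\pi(y')$, of length less than $\varepsilon$, whose horizontal lift starting at $y$ stays in $U$. This lift ends on the plaque of $y'$. So if $y$ and $y'$ belong to the same leaf, then $\pi(y)=\pi(y')$. Therefore the open sets $\pi(U')$ inject into $T$. They form an atlas whose transition maps are isometries, and $D$ is a Riemannian submersion. We also see that every leaf is closed in $\widetilde M$, since it meets each $U'$ in at most one fibre of $\pi$.

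Let us check that $T$ is Hausdorff. Suppose that the leaves $F_1$ and $F_2$ cannot be separated, and pick $x_1\in F_1$ and $x_2\in F_2$. For every $\delta>0$ there is a leaf $F$ containing points $y_1$ and $y_2$ such that $y_i$ is joined to $x_i$ by a horizontal geodesic of length less than $\delta$. Work on the pullback of $N$ to $\widetilde M$, and choose a frame $e$ over $y_1$. By (c), there is $v\in\R^q$ with $|v|<\delta$ such that $\exp(Y_v)(e)$ lies over $x_1$. By (a), $\exp(Y_v)$ sends the lifted leaf through $e$, which covers $F$, to a lifted leaf covering $F_1$. Hence every point of $F$ is within distance $\delta$ of $F_1$. Applying this to $y_2$, we find that $x_2$ is within distance $2\delta$ of $F_1$. Since $\delta$ is arbitrary and $F_1$ is closed, $F_1=F_2$.

Thus $D$ is a Riemannian submersion from a complete manifold onto a Hausdorff manifold. By Hermann's theorem \cite{He60}, $T$ is complete and $D$ is a locally trivial fibration. Its fibres are connected and its total space is simply connected, so $T$ is simply connected. Finally, the deck transformations preserve $\widetilde\cF$ and its transverse metric, so they descend to isometries of $T$.
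\end{proof}

\end{document}
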